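\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bm}{\mathbf B_-}
\newcommand{\oklim}{\Delta^{\lim}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dv}{div}
\newcommand{\res}{\mathrm{res}}
\newcommand{\zar}{\mathrm{Zar}}
\newcommand{\BDPP}{\mathrm{BDPP}}
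\newcommand{\bir}{\mathrm{bir}}
\newcommand{\step}{\medskip\noindent$\bullet$~}

\title[Numerical Iitaka dimensions without multiplier ideals]
{Comparing numerical Iitaka dimensions without multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the work of Lehmann and of Choi--Park, five numerical versions of the Iitaka dimension agree with the one of Boucksom--Demailly--P\u{a}un--Peternell. Their arguments depend on asymptotic multiplier ideals and Nadel vanishing. In this paper, we give an elementary proof of all these equalities. The main step bounds the positive part of a big divisor, on a suitable birational model, by a fixed multiple of a nef divisor lying below it. This step needs only Siu's numerical criterion for bigness.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\C$. We fix a $\Q$-factorial normal projective variety $X$ of dimension $n\geq 1$, a pseudoeffective $\R$-divisor $D$ on $X$, and a very ample $\Z$-divisor $A$ on $X$. A \emph{model} of a projective variety is a birational morphism onto it from a smooth projective variety.

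The Iitaka dimension of $D$ is not determined by the numerical class of $D$, and a number of numerical substitutes are in use. The one due to Boucksom--Demailly--P\u{a}un--Peternell \cite{BDPP} is given by positive intersection products:
$$
\nu_{\BDPP}(D):=\max\{k\in\Z_{\geq 0}\mid \langle D^k\rangle\neq 0\}.
$$
Lehmann \cite{Leh} measured the positivity of $D$ along subvarieties:
\begin{align*}
\kappa_{\vol,\res}(D)&:=\max\{\dim W\mid \vol^+_{X|W}(D)>0\},\\
\kappa_{\vol,\zar}(D)&:=\max\Big\{\dim W\ \Big|\ \inf_{\phi}\vol_{\widetilde W}\big(P_\sigma(\phi^*D)|_{\widetilde W}\big)>0\Big\}.
\end{align*}
Here $W$ is an irreducible subvariety not contained in $\Sing(X)\cup\bm(D)$; the other subvarieties are treated in Remark \ref{rem:range}. The infimum is over the \emph{$W$-birational models} $\phi$, that is, the birational morphisms from $\Q$-factorial normal projective varieties that are isomorphisms over the generic point of $W$, and $\widetilde W$ denotes the strict transform.

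Choi--Park \cite{CP} added three invariants. With $\phi\colon Y\to X$ running over all models, put
$$
\vol_{\bir}(D,\varepsilon):=\inf_{\phi}\vol_Y\big(P_\sigma(\phi^*D)+\varepsilon\phi^*A\big).
$$
Their definitions then read
\begin{align*}
\kappa^{\R}_{\vol,\inf,\bir}(D)&:=\sup\Big\{k\in\R_{\geq0}\ \Big|\ \liminf_{\varepsilon\to0+}\frac{\vol_{\bir}(D,\varepsilon)}{\varepsilon^{n-k}}>0\Big\},\\
\kappa^{\R}_{\vol,\sup,\bir}(D)&:=\sup\Big\{k\in\R_{\geq0}\ \Big|\ \limsup_{\varepsilon\to0+}\frac{\vol_{\bir}(D,\varepsilon)}{\varepsilon^{n-k}}>0\Big\},\\
\kappa_\Delta(D)&:=\max_{Y_\bullet}\ \dim\oklim_{Y_\bullet}(D),
\end{align*}
where $\oklim_{Y_\bullet}(D)$ is the limiting Okounkov body for an admissible flag $Y_\bullet$ on $X$. Our purpose is to give a simpler proof of their main theorem, whose first two equalities are due to Lehmann.

\begin{theorem}[{\cite[Theorem 1.1]{CP}}]\label{thm:main}
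For every pseudoeffective $\R$-divisor $D$ on a $\Q$-factorial normal projective variety $X$,
$$
\nu_{\BDPP}(D)=\kappa_{\vol,\res}(D)=\kappa_{\vol,\zar}(D)=\kappa^{\R}_{\vol,\inf,\bir}(D)=\kappa^{\R}_{\vol,\sup,\bir}(D)=\kappa_\Delta(D).
$$
\end{theorem}

The proof in \cite{CP} quotes Lehmann's two equalities. It then bounds $\vol_{\bir}$ by means of \cite[Proposition 3.8]{Leh}, which approximates positive parts by nef divisors with an arbitrarily small error, and which comes from asymptotic multiplier ideals, Nadel vanishing, and Castelnuovo--Mumford regularity. For $\kappa_\Delta$, it combines this bound with the volume formula for Okounkov bodies \cite{LM}, the lifting of flags to birational models \cite{CPW}, and results of \cite{CHPW}.

We use none of these results. We keep from \cite{Leh, CP} the plan of comparing positive parts with nef divisors. The simplification comes from the fact that an order of vanishing is not affected by a constant factor, so that no close approximation is needed. If a nef divisor $M$ has more than half of the largest possible volume among the nef divisors below a given big divisor, then Siu's criterion shows at once that $2nM$ lies above all of them (Lemma \ref{lem:siu}). For Okounkov bodies, we bound a determinant of valuation vectors by the degree of a rational map to $(\PP^1)^n$ (Lemma \ref{lem:det}). This compares $\kappa_\Delta$ with $\nu_{\BDPP}$ directly. These two short lemmas identify five of the six invariants. For the sixth, $\kappa_{\vol,\zar}$, we apply the first lemma on $W$ and differentiate sections transversally to $W$.

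The growth estimate of Choi--Park is obtained along the way.

\begin{corollary}[{\cite[Corollary 1.3]{CP}}]\label{cor:growth}
For $0<\varepsilon\leq1$, the ratio $\vol_{\bir}(D,\varepsilon)/\varepsilon^{n-\nu_{\BDPP}(D)}$ stays between two positive constants.
\end{corollary}

Our tools have the following antecedents. Lemma \ref{lem:siu} is a crude form of what Diskant's inequality \cite[Theorem F]{BFJ} gives. Dang--Favre \cite{DF} used the inequalities of Siu and Diskant, together with multiplier ideals, to compare nef $b$-divisors with Cartier ones. Lemma \ref{lem:det} is the classical bound of a ramification index by the degree of a field extension; the same index and degree appear in the volume formula of Kaveh--Khovanskii \cite{KK}. Boucksom \cite[Lemme 4.8]{B} had earlier bounded $\dim\oklim_{Y_\bullet}(D)$ in terms of the growth of $\vol_X(D+\varepsilon A)$. The two easy inequalities $\nu_{\BDPP}\leq\kappa_{\vol,\res}\leq\kappa_\Delta$ follow ideas of \cite{Leh} and \cite{LM,CHPW}. The use of differentiation in place of vanishing theorems goes back to Ein--Lazarsfeld--Nakamaye \cite{ELN}.

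Section \ref{sec:prelim} expresses the invariants through moving parts of linear systems. Section \ref{sec:compare} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:growth}, apart from Lehmann's equality $\kappa_{\vol,\res}=\kappa_{\vol,\zar}$. That equality is not needed for the others, and we prove it in Section \ref{sec:restrict}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and records what we need from the definitions. We omit pull-backs from the notation, and we compare or intersect divisors on different models by passing to a common model. We write $B\preceq B'$ if $B'-B$ is pseudoeffective.

\subsection{Volumes}
The volume is a continuous function of the numerical class and is monotone for $\preceq$. It is preserved by birational pull-back, it does not decrease under birational push-forward, and on nef divisors it is the top self-intersection number (see \cite[Section 2.2]{Laz}). Intersection numbers of nef divisors are monotone for $\preceq$ in each factor. We also use \emph{Siu's criterion} \cite[Theorem 2.2.15]{Laz}, whose proof is a short count of sections: if $M,Q$ are nef $\Q$-divisors on a projective variety of dimension $k$ and $M^k>k\,M^{k-1}\cdot Q$, then $M-Q$ is big.

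\subsection{Moving parts}
Fix a sequence of $\Q$-divisors on $X$ that converges numerically to $D$ and in which each term exceeds the next one by an ample divisor. The letter $L$ always denotes a term of this sequence, $L'$ denotes the next term, and $L\to D$ indicates a limit along the sequence. Thus $L-L'$ and $L'-D$ are ample. A quantity that is monotone under the addition of ample divisors has the same limit for $L\to D$ as along $D+\varepsilon A$ for $\varepsilon\to0+$. In particular, the restricted base locus $\bm(D)$ is the union of the stable base loci of the divisors $L$.

For a given $L$, the integer $m>0$ is always sufficiently divisible, and limits in $m$ are taken with respect to divisibility. Choose a model $X_m$ on which the moving part of $|mL|$ is free, and put
$$
M_m:=L-\tfrac1m\Fix|mL|\quad\text{on }X_m.
$$
Then $M_m$ is nef and big, and $M_m\leq M_{lm}\leq L$ for all $l\geq1$.

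\subsection{Divisorial Zariski decomposition}
Let $\phi\colon Y\to X$ be a birational morphism with $Y$ normal, projective and $\Q$-factorial. For a prime divisor $E$ on $Y$, we have
$$
\ord_E\|L\|=\inf\{\ord_E B\mid 0\leq B\sim_\Q L\},\qquad \ord_E\|D\|=\sup_L\ \ord_E\|L\|.
$$
The \emph{negative part} of $\phi^*D$ is the finite sum $N_Y(D):=\sum_E\ord_E\|D\|\cdot E$. The \emph{positive part} is $P_Y(D):=P_\sigma(\phi^*D)=D-N_Y(D)$. The same notation applies to $L$ (see \cite[Section III.1]{N}). Since $N_Y(L)$ increases to $N_Y(D)$,
\begin{equation}\label{eq:PD}
P_Y(D)\preceq P_Y(L),\quad\text{and}\quad P_Y(L)\to P_Y(D)\text{ numerically as }L\to D.
\end{equation}
By definition, $N_Y(L)$ is the limit of $\frac1m\Fix|mL|$ on $Y$. Moreover, every effective $B\sim_\Q L$ satisfies $B\geq N_Y(L)$, and this inequality survives pull-back. Hence
\begin{equation}\label{eq:PL}
M_m\leq P_Y(L),\quad\text{and the push-forwards of the $M_m$ to $Y$ converge to $P_Y(L)$}.
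\end{equation}
For the same reason, $N_{Y'}(D)\geq N_Y(D)$ whenever $Y'$ dominates $Y$.

\subsection{Positive intersection products}
The class $\langle L^k\rangle$ is the supremum, and the limit, of the directed family of push-forwards to $X$ of the products $Q_1\cdots Q_k$, where the $Q_i\preceq L$ are nef divisors on a model. One sets $\langle D^k\rangle:=\lim_{L\to D}\langle L^k\rangle$ (see \cite[Section 2]{BFJ}).

If $Q\preceq L$ is nef and $0<\theta<1$, then $L-\theta Q$ is big. Adding a small ample divisor to $\theta Q$ gives an ample $\Q$-divisor $Q'$ with $L-Q'$ big. Then $|mQ'|$ is free and $|m(L-Q')|$ is nonempty, so $\theta Q\preceq Q'\preceq M_m$. It follows that
$$
d_k(L):=\langle L^k\rangle\cdot A^{n-k}=\sup_m M_m^k\cdot A^{n-k}=\lim_m M_m^k\cdot A^{n-k}.
$$
These finite numbers decrease to $d_k:=\langle D^k\rangle\cdot A^{n-k}$ as $L\to D$. A nonzero pseudoeffective cycle class has positive degree with respect to $A$ (see \cite{FL}), so
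$$
\nu_{\BDPP}(D)=\max\{k\mid d_k>0\}.
$$

\subsection{Restricted volumes}
Let $W\not\subseteq\bm(D)$ be a subvariety of dimension $k$, and let $h^0(X|W,mL)$ be the dimension of the image of $H^0(X,mL)\to H^0(W,mL|_W)$. Then
$$
\vol_{X|W}(L):=\limsup_{m\to\infty}\frac{h^0(X|W,mL)}{m^k/k!},\qquad \vol^+_{X|W}(D):=\lim_{L\to D}\vol_{X|W}(L).
$$
The upper limit may be taken over the multiples of any fixed integer (see \cite[Section 2]{ELMNP}). For $W\subseteq\bm(D)$, one sets $\vol^+_{X|W}(D):=0$. Volumes on a point equal $1$, so $\kappa_{\vol,\res}(D)$ and $\kappa_{\vol,\zar}(D)$ are nonnegative.

Suppose that $k\geq1$ and that $X_m\to X$ is an isomorphism over the generic point of $W$. Let $W_m$ be the strict transform. Since $m(L-L')$ is very ample and some member of $|mL'|$ does not contain $W$, the system $|mL|$ maps $W$ birationally onto a variety of degree $m^kM_m^k\cdot W_m$. The degree $l$ part of the homogeneous coordinate ring of this variety has dimension at most $h^0(X|W,lmL)$. Its Hilbert polynomial therefore gives
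\begin{equation}\label{eq:hilb}
0<M_m^k\cdot W_m\leq\vol_{X|W}(L).
\end{equation}

\subsection{Okounkov bodies}
An \emph{admissible flag} is a chain $X=Y_0\supset\cdots\supset Y_n$ of irreducible subvarieties with $\dim Y_i=n-i$, all smooth at the point $Y_n$. Successive orders of vanishing along it define a surjective valuation $v\colon\C(X)^*\to\Z^n$, trivial on $\C^*$, where $\Z^n$ is ordered lexicographically. We evaluate $v$ on sections by trivializing at $Y_n$. The nonzero elements of a space of sections of dimension $h$ take exactly $h$ values \cite[Lemma 1.4]{LM}.

The \emph{Okounkov body} $\Delta_{Y_\bullet}(L)$ is the closure of the set of all $v(s)/m$ with $0\neq s\in H^0(X,mL)$. It is compact and convex (see \cite[Section 1]{LM}). These bodies decrease as $L\to D$, and their intersection is the \emph{limiting Okounkov body} $\oklim_{Y_\bullet}(D)$.

\section{Comparison of numerical Iitaka dimensions}\label{sec:compare}

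We come to the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:growth}. We start by comparing $\vol_{\bir}(D,\varepsilon)$ with a polynomial.

\begin{proposition}\label{prop:bir}
Let $p(\varepsilon):=\sum_{k=0}^n\binom nk d_k\,\varepsilon^{n-k}$. Then for every $\varepsilon>0$,
$$
p(\varepsilon)\leq\vol_{\bir}(D,\varepsilon)\leq(2n)^n\,p(\varepsilon).
$$
\end{proposition}

The upper bound rests on the following lemma.

\begin{lemma}\label{lem:siu}
Let $\mathcal N$ be a family of nef $\Q$-divisors on models of a projective variety of dimension $k\geq1$. Suppose that $\mathcal N$ is directed for $\preceq$ and that $0<\sup_{Q\in\mathcal N}Q^k<\infty$. Then there is $M\in\mathcal N$ such that $Q\preceq2kM$ for all $Q\in\mathcal N$.
\end{lemma}

\begin{proof}
Choose $M\in\mathcal N$ with $2M^k>\sup_{Q\in\mathcal N}Q^k$. As $\mathcal N$ is directed, it suffices to treat $Q\succeq M$. In that case $M^{k-1}\cdot Q\leq Q^k<2M^k$, which says that $(2kM)^k>k\,(2kM)^{k-1}\cdot Q$. By Siu's criterion, $2kM-Q$ is big.
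\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bir}]
Put
$$
p_L(\varepsilon):=\sup_m\,(M_m+\varepsilon A)^n=\sum_{k=0}^n\binom nk d_k(L)\,\varepsilon^{n-k}.
$$
For any model $Y$, \eqref{eq:PL} gives $p_L(\varepsilon)\leq\vol_Y(P_Y(L)+\varepsilon A)$. Letting $L\to D$ and using \eqref{eq:PD}, we get the lower bound.

For the upper bound, fix $L$. By Lemma \ref{lem:siu}, there is $m$ such that $M_{lm}\preceq2nM_m$ for all $l$. Push this forward to $Y:=X_m$ and pass to the limit in $l$. By \eqref{eq:PD} and \eqref{eq:PL}, we obtain
$$
P_Y(D)\preceq P_Y(L)\preceq2nM_m.
$$
Hence $\vol_{\bir}(D,\varepsilon)\leq(2nM_m+\varepsilon A)^n\leq(2n)^np_L(\varepsilon)$. Now let $L\to D$.
\end{proof}

The next lemma will bound the dimension of Okounkov bodies.

\begin{lemma}\label{lem:det}
Let $v$ be the valuation of an admissible flag, and let $f_1,\dots,f_n\in\C(X)^*$. On a model $Y$ where every $f_i$ is a morphism to $\PP^1$, let $H_i$ be a divisor in the class $f_i^*\mathcal O(1)$. Then
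$$
|\det(v(f_1),\dots,v(f_n))|\leq H_1\cdots H_n.
$$
\end{lemma}

\begin{proof}
We may assume that the determinant is nonzero. Then distinct monomials in the $f_i$ have distinct values. Hence the $f_i$ are algebraically independent, and the value group of $K:=\C(f_1,\dots,f_n)$ is $\Lambda:=\sum_i\Z\,v(f_i)$. Functions whose values lie in distinct cosets of $\Lambda$ are linearly independent over $K$. Thus $|\det|=[\Z^n:\Lambda]\leq[\C(X):K]$. The last number is the degree of $(f_1,\dots,f_n)\colon Y\to(\PP^1)^n$, which is $H_1\cdots H_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:growth}]
Write $\nu:=\nu_{\BDPP}(D)$. We first compute the two real-valued invariants, and then show that $\nu\leq\kappa_{\vol,\res}(D)\leq\kappa_\Delta(D)\leq\nu$.

\step $\kappa^{\R}_{\vol,\inf,\bir}(D)=\kappa^{\R}_{\vol,\sup,\bir}(D)=\nu$:
We have $d_\nu>0$ and $d_k=0$ for $k>\nu$. By Proposition \ref{prop:bir},
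$$
d_\nu\,\varepsilon^{n-\nu}\leq\vol_{\bir}(D,\varepsilon)\leq(2n)^np(1)\,\varepsilon^{n-\nu}\quad\text{for }0<\varepsilon\leq1.
$$
This gives both equalities, and it is also Corollary \ref{cor:growth}.

\step $\nu\leq\kappa_{\vol,\res}(D)$:
We may assume that $\nu\geq1$. Let $W$ be the intersection of $n-\nu$ very general members of $|A|$. It is irreducible and not contained in $\Sing(X)\cup\bm(D)$. There are only countably many pairs $(L,m)$. So by Bertini's theorem, every $X_m$ is $W$-birational and every $W_m$ has class $A^{n-\nu}$. Now \eqref{eq:hilb} gives $\vol_{X|W}(L)\geq d_\nu(L)$ for all $L$. Hence $\vol^+_{X|W}(D)\geq d_\nu>0$.

\step $\kappa_{\vol,\res}(D)\leq\kappa_\Delta(D)$:
Let $W\not\subseteq\Sing(X)$ have dimension $k\geq1$ and satisfy $\vol^+_{X|W}(D)>0$. Local coordinates at a point where $X$ and $W$ are smooth give an admissible flag with $Y_{n-k}=W$. Put $S_L:=\Delta_{Y_\bullet}(L)\cap(\{0\}\times\R^k)$. If a section $s$ does not vanish identically on $W$, then $v(s)=(0,v_W(s|_W))$, where $v_W$ is the valuation of the induced flag on $W$. So $h^0(X|W,mL)$ is at most the number of lattice points in $mS_L$, and
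$$
\vol_{X|W}(L)\leq k!\,\vol_{\R^k}(S_L).
$$
The compact sets $S_L$ decrease to a subset of $\oklim_{Y_\bullet}(D)$ whose $k$-dimensional measure is at least $\vol^+_{X|W}(D)/k!>0$. Hence $\dim\oklim_{Y_\bullet}(D)\geq k$.

\step $\kappa_\Delta(D)\leq\nu$:
Let $Y_\bullet$ be any admissible flag, and let $u_0,\dots,u_k\in\oklim_{Y_\bullet}(D)$ be affinely independent. Since $v$ is surjective, there are $f_{k+1},\dots,f_n\in\C(X)^*$ with
$$
\delta:=|\det(u_1-u_0,\dots,u_k-u_0,v(f_{k+1}),\dots,v(f_n))|>0.
$$
Fix an integer $a>0$ such that each of these functions is a ratio of two sections of $aA$. Given $L$, choose $m$ and $s_0,\dots,s_k\in H^0(X,mL)$ with $v(s_i)/m$ so close to $u_i$ that, with $f_i:=s_i/s_0$ for $1\leq i\leq k$,
$$
|\det(v(f_1),\dots,v(f_n))|\geq m^k\delta/2.
$$
The divisor $H_i$ of Lemma \ref{lem:det} is the moving part of a pencil in $|mL|$ if $i\leq k$, and of a pencil in $|aA|$ if $i>k$. So $H_i\preceq mM_m$ in the first case and $H_i\preceq aA$ in the second. Therefore
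$$
m^k\delta/2\leq H_1\cdots H_n\leq m^ka^{n-k}d_k(L).
$$
As $\delta$ and $a$ do not depend on $L$, we get $d_k>0$. Hence $k\leq\nu$.

\step $\kappa_{\vol,\res}(D)=\kappa_{\vol,\zar}(D)$:
This follows from Proposition \ref{prop:zar} below, whose proof uses only Lemma \ref{lem:siu} from this section.
\end{proof}

\section{Restrictions of positive parts}\label{sec:restrict}

In this section, we prove the remaining equality by repeating the argument for Proposition \ref{prop:bir} on a subvariety. We write a $W$-birational model as a pair $(Y,V)$, where $V$ is the strict transform of $W$, and we call it \emph{smooth} if $Y$ and $V$ are smooth.

\begin{proposition}\label{prop:zar}
Let $W\not\subseteq\Sing(X)\cup\bm(D)$ be a subvariety of dimension $k\geq1$. Then
$$
\vol^+_{X|W}(D)\leq\inf_{(Y,V)}\vol_V\big(P_Y(D)|_V\big)\leq(2k)^k\vol^+_{X|W}(D),
$$
whether $(Y,V)$ runs over all $W$-birational models or only over the smooth ones.
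\end{proposition}

The only new point is that a fixed component of the restricted linear systems on $V$ need not be cut out by a fixed component on $Y$. The next lemma shows that it appears in the negative part after blowing up.

Let $W\not\subseteq\Sing(X)$, let $(Y,V)$ be a smooth $W$-birational model, and let $Z$ be a prime divisor on $V$. With $\inf\emptyset=\infty$, put
$$
\tau_Z(L):=\inf\{\ord_Z(B|_V)\mid 0\leq B\sim_\Q L,\ V\not\subseteq\Supp B\}.
$$
Choose a smooth point $q$ of $Z$ and regular parameters $x=(x_1,\dots,x_{n-k})$, $z$, $y=(y_1,\dots,y_{k-1})$ of $\mathcal O_{Y,q}$ such that $V=\{x=0\}$ and $Z=\{x=z=0\}$ near $q$. Blow up $Z$, then its copy in the strict transform of $V$, and so on, $j$ times in all, and resolve singularities away from $q$. This gives a smooth $W$-birational model $(Y^j,V^j)$ with local coordinates $(x/z^j,z,y)$ at the point of $V^j$ over $q$. Let $E_j$ be the prime divisor $\{z=0\}$ of this chart. It meets $V^j$ transversally along the copy of $Z$.

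\begin{lemma}\label{lem:diff}
For every $L$, we have $\sup_j\ord_{E_j}\|D\|\geq\tau_Z(L)$.
\end{lemma}

\begin{proof}
Choose a $\Q$-divisor $T\sim_\Q L'$ on $Y$ with $q\notin\Supp T$. The rational vector fields $\partial/\partial x_i$ are regular at $q$. They create no new poles outside their own polar divisors, and they raise pole orders by a bounded amount. Let $G$ be a large multiple of the reduced divisor formed by these polar divisors and $\Supp T$. Then, for every multi-index $\alpha$ and every rational function $g$ with $\partial_x^\alpha g\neq0$,
\begin{equation}\label{eq:poles}
\dv(g)+mT\geq0\quad\Longrightarrow\quad\dv(\partial_x^\alpha g)+mT+|\alpha|G\geq0.
\end{equation}
Since $q\notin\Supp G$, the image of $G$ in $X$ does not contain $W$. As $L-L'$ is ample on $X$, there are an integer $b>0$ and an effective divisor $\Theta\sim_\Q b(L-L')$ on $X$ such that $W\not\subseteq\Supp\Theta$ and $\Theta\geq G$ on $Y$.

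Suppose that $c>\sup_j\ord_{E_j}\|D\|$, and take $j>bc$. Since $\ord_{E_j}\|L'\|<c$, there are $m$ and $g\in\C(Y)^*$ with $\dv(g)+mT\geq0$ and $\ord_{E_j}g<mc$. Expand $g=\sum_\alpha g_\alpha(z,y)\,x^\alpha$ at $q$. Substituting $x=z^j\cdot(x/z^j)$, we find
$$
\ord_{E_j}g=\min_\alpha\big(j|\alpha|+\ord_Zg_\alpha\big).
$$
Let $\alpha$ attain the minimum. Then $\ord_Zg_\alpha<mc$, and $t:=|\alpha|/m$ satisfies $t<c/j<1/b$. Choose an effective divisor $H\sim_\Q(1-tb)(L-L')$ that misses $q$, and put
$$
B:=T+\tfrac1m\dv(\partial_x^\alpha g)+t\Theta+H\sim_\Q L.
$$
By \eqref{eq:poles}, $B$ is effective. Since $(\partial_x^\alpha g)|_V=\alpha!\,g_\alpha\neq0$, its support does not contain $V$, and
$$
\tau_Z(L)\leq\ord_Z(B|_V)\leq c+\frac cj\ord_Z(\Theta|_V).
$$
The divisor $\Theta$ does not depend on $j$, so letting $j\to\infty$ gives $\tau_Z(L)\leq c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zar}]
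Let $(Y,V)$ be any $W$-birational model. As $W\not\subseteq\bm(D)$, neither $N_Y(L)$ nor $N_Y(D)$ contains $V$ in its support. If $N$ is a $\Q$-divisor with $0\leq N\leq N_Y(L)$, then every section of $mL$ comes from a section of $m(L-N)$. Hence $\vol_{X|W}(L)\leq\vol_V((L-N)|_V)$. Letting $N\to N_Y(L)$ and then $L\to D$, we get the lower bound.

For the upper bound, fix $L$ and choose the $(X_m,W_m)$ to be smooth $W$-birational models. The effective divisor $M_{lm}-M_m$ does not contain the strict transform of $W$, so the family $\{M_m|_{W_m}\}$ is directed. By \eqref{eq:hilb} and Lemma \ref{lem:siu}, there is $m$ such that, with $(Y,V):=(X_m,W_m)$,
$$
M_{lm}|_{W_{lm}}\preceq2k\,M_m|_V\quad\text{for all }l.
$$
The push-forward of the left side to $V$ is $L|_V-F_l$, where $lm\,F_l$ is the fixed divisor of the restriction of $|lmL|$ to $V$. With respect to divisibility, the $F_l$ decrease to $F:=\sum_Z\tau_Z(L)\,Z$. Thus this sum is finite, and
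\begin{equation}\label{eq:onV}
L|_V-F\preceq2k\,M_m|_V.
\end{equation}

Let $0<\theta<1$. For each component $Z$ of $F$, Lemma \ref{lem:diff} gives a model $(Y^j,V^j)$ with $N_{Y^j}(D)\geq\theta\,\tau_Z(L)E_j$. Let $(Y',V')$ be a smooth $W$-birational model that dominates $(Y,V)$ and these finitely many models. Negative parts increase on higher models, so the push-forward to $V$ of the effective divisor $N_{Y'}(D)|_{V'}$ is at least $\theta F$. Therefore
$$
\vol_{V'}\big(P_{Y'}(D)|_{V'}\big)\leq\vol_V(D|_V-\theta F)\leq\vol_V(L|_V-\theta F).
$$
Letting $\theta\to1$ and using \eqref{eq:onV} and \eqref{eq:hilb}, we see that the infimum in the proposition is at most
$$
\vol_V(L|_V-F)\leq(2k)^kM_m^k\cdot V\leq(2k)^k\vol_{X|W}(L).
$$
Finally, let $L\to D$.
\end{proof}

\begin{remark}\label{rem:range}
The condition $W\not\subseteq\Sing(X)\cup\bm(D)$ comes from \cite{Leh} and is not repeated in \cite{CP}. Lehmann also requires $W\not\subseteq\Supp D$, which holds for the very general $W$ used above, and he defines $W$-birational models only for $W\not\subseteq\Sing(X)$. We check that Theorem \ref{thm:main} is unchanged if the remaining subvarieties are admitted. Let $k:=\dim W\geq1$.

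(1) \emph{The case $W\subseteq\Sing(X)$ for $\kappa_{\vol,\res}$.} We may assume that $W\not\subseteq\bm(D)$. In place of $X_m$, use the blow-up of the base ideal of $|mL|$. A nondegenerate projective variety has degree greater than its codimension, so $h^0(X|W,mL)\leq m^kM_m^k\cdot W_m+k$. Choose $a$ such that $\mathcal I_W(aA)$ is globally generated. Then there is a chain of subvarieties from $X$ down to $W$ in which each is a component of a proper intersection of the previous one with a member of $|aA|$. Taking strict transforms, we get $M_m^k\cdot W_m\leq a^{n-k}M_m^k\cdot A^{n-k}$. Hence $\vol^+_{X|W}(D)\leq k!\,a^{n-k}d_k$, which vanishes for $k>\nu_{\BDPP}(D)$.

(2) \emph{The case $W\subseteq\bm(D)$, $W\not\subseteq\Sing(X)$ for $\kappa_{\vol,\zar}$.} Subtracting from a divisor an effective part of its negative part does not change the positive part \cite[Lemma III.1.8]{N}. Since $N_X(D)\leq N_Y(D)$, the divisor $P:=P_X(D)$ satisfies $P_Y(P)=P_Y(D)$ on every model $Y$, and $N_Y(P)$ is exceptional over $X$. If $W\not\subseteq\bm(P)$, the results above for $P$ show that the infimum vanishes unless $k\leq\nu_{\BDPP}(P)\leq\nu_{\BDPP}(D)$. If $W\subseteq\bm(P)$, apply Lemma \ref{lem:diff} to $P$ and an ample prime divisor $Z$ on $V$. Here $\tau_Z(L)=\infty$ for some $L$, so the numbers $c_j:=\ord_{E_j}\|P\|$ are unbounded. The exceptional divisor $N_{Y^j}(P)$ does not contain $V^j$. Hence $\vol_{V^j}(P_{Y^j}(P)|_{V^j})\leq\vol_V(P|_V-c_jZ)$, and this is zero once $c_j$ is large.
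\end{remark}

\end{document}
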